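\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\h}{H}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}

\begin{document}

\title[Ramified torsors and curves with many points]{Ramified torsors and
curves with many rational points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an odd prime and let $g$ be $2$, $3$ or $4$. We consider
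non-isotrivial curves of genus $g$ over function fields of bounded genus with
constant field $\overline{\FF}_p$, and prove that those with at least $N$
rational points are Zariski dense in the moduli space $M_g$, for every $N$. Thus
the uniformity statement of Caporaso, Harris and Mazur fails on every non-empty
open subset of $M_g$. The same density holds in the hyperelliptic locus of every
genus, over the single field $\overline{\FF}_p(t)$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Uniformity of rational points}

L. Caporaso, J. Harris and B. Mazur deduced from Lang's conjecture that the
number of rational points on a curve of genus $g\geq 2$ over a number field is
bounded in terms of $g$ and of the field \cite{CHM}. Their argument first gives
a \emph{generic} bound, valid for the members of a family that lie over a dense
open subset of the base. Noetherian induction then gives the uniform bound.

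Over a function field one has to leave out the isotrivial curves, and one looks
for a bound that depends only on $g$ and on the genus of the field; see
\cite{Cap} for characteristic zero and \cite{AV} for positive characteristic. In
characteristic $p$, each non-isotrivial curve has finitely many rational points
by a theorem of P. Samuel \cite{Sam}. However, R. Concei\c c\~ao, D. Ulmer and
J. F. Voloch showed that these finite numbers are unbounded, in every genus
\cite{CUV}.

\subsection{Generic uniformity}

The examples of \cite{CUV} come by base change from special one-parameter
families. They leave open the possibility that unboundedness is confined to a
proper subvariety of the moduli space $M_g$, so that the generic bound survives
in characteristic $p$. This is the question studied here: is there a non-empty
open subset of $M_g$ on which the number of rational points is bounded in terms
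of the genus of the function field?

\subsection{Main result}

Theorem \ref{thm:main} gives a negative answer for $g=2,3,4$, in every odd
characteristic. The curves that we construct have non-zero Kodaira--Spencer
class, so in particular they are not Frobenius pull-backs.

The method is to write a curve as a ramified torsor over the line, under an
\'etale group scheme killed by $2$, and to let two branch points move, one being
the image of the other under the $q$-th power Frobenius. They cross a rational
point of the line over $\FF_q$ at the same moment, with multiplicities $1$ and
$q$. Since $q+1$ is even, the fibre over that point does not ramify, and in fact
it splits. The simplest instance is the identity
\begin{equation}\label{eq:buchi}
(x-a)(x-a^q)=(x-a)^{q+1}\qquad(x\in\FF_q).
\end{equation}
This identity is not new: it is the source of the exceptional solutions of
B\"uchi's problem in positive characteristic \cite{PV}, and a multiplicative
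form of it is used in \cite{CUV}. It is enough to treat hyperelliptic curves.

The main work concerns the general curve of genus $3$ or $4$, which has no
automorphism and so is not a Galois cover of anything. We show in
\S\ref{sec:quartic} that it is nevertheless a ramified torsor under a
\emph{twisted form} of $\mu_2\times\mu_2$, with two branch points that can be
moved while the group stays fixed. This uses the cubic resolvent of a quartic,
whose geometric counterpart is the trigonal construction of S. Recillas
\cite{Rec}.

Our answer is not complete. We do not settle the question for $M_g$ when
$g\geq 5$, and we do not treat $p=2$. We also use an infinite field of
constants. Over $\FF_p(t)$ we obtain, in Appendix \ref{sec:finite}, density in a
surface of $M_g$ only; for $g=2$ this is a divisor.

\subsection{Notations and conventions}

We fix an odd prime $p$ and put $k=\overline{\FF}_p$. The letter $q$ denotes a
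power $p^i$ with $i\geq 1$. Curves are smooth, projective and geometrically
connected. A function field is a field $K=k(B)$, where $B$ is a curve over $k$;
its genus is that of $B$. For $g\geq 2$, we denote by $M_g$ the coarse moduli
space of curves of genus $g$ over $k$, and by $H_g$ its hyperelliptic locus.

For a curve $C$ of genus $g$ over $K$, we write $[C]$ for the image of
$\spec K\longrightarrow M_g$, and
$\kappa(C)\in \h^1(C,T_C)\otimes_K\Omega_{K/k}$ for the Kodaira--Spencer class.
If $\kappa(C)\neq 0$, then $C$ is not isotrivial.

\section{Curves with many rational points}

\subsection{The unbounded locus}

\begin{definition}\label{def:locus}
Let $K$ be a function field. For an integer $N$, let $E_g(K,N)$ be the closure
in $M_g$ of the set of points $[C]$, where $C$ runs through the curves of genus
$g$ over $K$ with $\kappa(C)\neq 0$ and $\#C(K)\geq N$. The \emph{unbounded
locus} of $K$ is
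\[ E_g(K)=\bigcap_{N\geq 1}E_g(K,N). \]
\end{definition}

Thus a point lies outside $E_g(K)$ exactly when it has an open neighbourhood on
which the curves over $K$ with $\kappa\neq0$ have a bounded number of rational
points.

\subsection{Statement of the theorem}

\begin{theorem}\label{thm:main}\mbox{}
\begin{enumerate}
\item\label{it:hyp} For every $g\geq 2$, the locus $E_g(k(t))$ contains $H_g$.
In particular, $E_2(k(t))=M_2$.
\item\label{it:tet} Let $g=3$ (respectively $g=4$). There is a dense open subset
$U\subset M_g$ such that every $k$-point of $U$ belongs to $E_g(K)$ for some
function field $K$ of genus at most $17$ (respectively $129$).
\end{enumerate}
\end{theorem}

We prove this in Section \ref{sec:proof}, once the necessary covers have been
constructed. Since $M_g$ is irreducible, the following is an immediate
consequence.

\begin{corollary}\label{cor:main}
Let $g\in\{2,3,4\}$ and let $V\subset M_g$ be a non-empty open subset. There is
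a function field $K$ of genus at most $129$ such that, for every $N$, some curve
$C$ of genus $g$ over $K$ satisfies
\[ [C]\in V,\qquad \kappa(C)\neq 0,\qquad \#C(K)\geq N. \]
For $g=2$ one can take $K=k(t)$.
\end{corollary}

\begin{remark}\mbox{}
\begin{enumerate}
\item One can impose any non-empty open condition in Corollary \ref{cor:main}.
For instance, the curves can be taken ordinary and, for $g=3,4$, with no
non-trivial automorphism over $\overline K$. So their points do not come from
orbits of a group of symmetries.
\item For $g=3,4$ the field $K$ may depend on $V$, but it does not depend on
$N$. We have not tried to optimize the constants $17$ and $129$.
\end{enumerate}
\end{remark}

\section{Quartic covers as ramified torsors}\label{sec:quartic}

\subsection{Covers with two double fibres}

\begin{definition}
Let $C_0$ be a curve over $k$. A morphism $\pi:C_0\longrightarrow\PP^1$ of
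degree $4$ is \emph{movable} if
\begin{itemize}
\item its monodromy group is $A_4$ or $S_4$, and
\item each of the fibres over $0$ and $\infty$ consists of two distinct points
of ramification index $2$.
\end{itemize}
\end{definition}

A morphism of degree $4$ is separable because $p$ is odd. If $p=3$, we allow
wild ramification in the other fibres. The second part of Theorem \ref{thm:main}
rests on the next two statements.

\begin{proposition}\label{prop:unbounded}
Let $C_0$ be a curve of genus $g\geq 3$ over $k$ that admits a movable morphism.
Then $[C_0]\in E_g(K)$ for a function field $K$ of genus at most
$1+4^{g-1}(g-2)$.
\end{proposition}

\begin{proposition}\label{prop:general}
Let $g\in\{3,4\}$. There is a dense open subset $U\subset M_g$ such that every
curve corresponding to a $k$-point of $U$ admits a movable morphism.
\end{proposition}

The proof of Proposition \ref{prop:unbounded} occupies
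\S\S\ref{sub:resolvent}--\ref{sub:frobenius}. Proposition \ref{prop:general} is
proved in \S\ref{sub:general}.

\subsection{The cubic resolvent}\label{sub:resolvent}

Let $F$ be a ring in which $2$ is invertible and let $M$ be a finite \'etale
$F$-algebra of degree $3$, with norm $\Nm$. By a \emph{resolvent pair} we mean a
pair $(\theta,\rho)\in M^\times\times F^\times$ with $\Nm\theta=\rho^2$. It
defines the $F$-scheme
\[ Q(\theta,\rho)=\{\,s\in\Res_{M/F}\mathbb G_m\ :\ s^2=\theta,\ \Nm s=\rho\,\}.\]
If $M=F^3$, the equations are $s_i^2=\theta_i$ and $s_1s_2s_3=\rho$. So
$Q(\theta,\rho)$ is finite \'etale of degree $4$, and it is a torsor under the
kernel of $\Nm:\Res_{M/F}\mu_2\longrightarrow\mu_2$.

For $f\in M^\times$ we define the \emph{twist}
\[ f*(\theta,\rho)=\bigl(\theta\Nm(f)/f,\ \rho\Nm(f)\bigr). \]
This is again a resolvent pair, because $\Nm(\Nm(f)/f)=\Nm(f)^2$. We will use
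the following facts, the first of which is Euler's solution of the quartic.

\begin{lemma}\label{lem:euler}
Let $F$ be a field of characteristic different from $2$.
\begin{enumerate}
\item\label{it:euler} Let $L/F$ be a quartic field extension with monodromy
group $A_4$ or $S_4$, and let $M/F$ be its cubic resolvent field. Then
$\spec L\simeq Q(\theta,\rho)$ for some resolvent pair.
\item\label{it:square} For any $M$ and any resolvent pair, if $f$ is a square in
$M^\times$, then $Q(f*(\theta,\rho))\simeq Q(\theta,\rho)$.
\item\label{it:split} Assume that $M=F^3$. If all the $\theta_i$ are squares,
then $Q(\theta,\rho)$ consists of four rational points. If $\theta$ equals
$(1,\delta,\delta)$ modulo squares, up to permutation, then $Q(\theta,\rho)$ is
the disjoint union of two copies of $\spec F[s]/(s^2-\delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose a generator of $L$ of trace zero, with conjugates $u_1,\dots,u_4$,
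and put $s_i=u_1+u_{i+1}$ for $i=1,2,3$. No $s_i$ is zero: otherwise, by double
transitivity, all sums $u_i+u_j$ with $i\neq j$ would vanish. The elements
$\theta_i=s_i^2$ are permuted by the Galois group in the same way as the three
partitions of $\{1,2,3,4\}$ into two pairs, so they define $\theta\in M^\times$.
As $\sum u_i=0$, the product $\rho=s_1s_2s_3$ is the third elementary symmetric
function of the $u_i$, and lies in $F^\times$. The map
$s\longmapsto(s_1+s_2+s_3)/2$ is a Galois equivariant bijection from the
geometric points of $Q(\theta,\rho)$ to $\{u_1,\dots,u_4\}$.

(2) If $f=r^2$, then $s\longmapsto s\Nm(r)/r$ is an isomorphism from
$Q(\theta,\rho)$ to $Q(f*(\theta,\rho))$.

(3) The coordinate $s_3=\rho/s_1s_2$ is determined by the other two, so
$Q(\theta,\rho)$ is defined by $s_1^2=\theta_1$ and $s_2^2=\theta_2$.
\end{proof}

Until the end of \S\ref{sub:frobenius} we fix a curve $C_0$ of genus $g\geq 3$
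and a movable morphism $\pi$. Let $\Sigma\subset\PP^1$ be the set of branch
points of $\pi$ other than $0$ and $\infty$. Let $\varphi:X\longrightarrow\PP^1$
be the connected triple cover given by the cubic resolvent, and let
$(\theta,\rho)$ be a resolvent pair for $\pi$.

The inertia groups at $0$ and $\infty$ are generated by double transpositions.
Hence $\varphi$ is \'etale over $\PP^1\smallsetminus\Sigma$. At the three points
above any $x\notin\Sigma$, the orders of $\theta$ have an even sum. By Lemma
\ref{lem:euler} (\ref{it:split}) over the completion at $x$, they are all even if
$x\neq0,\infty$, and exactly one of them is even if $x=0$ or $x=\infty$. We call
$z_1$ (respectively $z_2$) the point above $0$ (respectively $\infty$) where the
order is even. For a divisor $D$ on $X$, or on a product $X\times T$, put
\[ D^\sharp=\varphi^*\varphi_*D-D. \]
Then $\dv(\Nm(f)/f)=(\dv f)^\sharp$ for every non-zero rational function $f$,
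and
\begin{equation}\label{eq:theta}
\dv\theta\equiv z_1^\sharp+z_2^\sharp \pmod 2
\qquad\text{on } X\smallsetminus\varphi^{-1}(\Sigma).
\end{equation}

\begin{lemma}\label{lem:genus}
The genus $h$ of $X$ is at most $g-1$.
\end{lemma}

\begin{proof}
Let $W_3$ be the standard complex representation of $S_4$, and let $W_2$ be the
standard representation of its quotient $S_3$. For each subgroup $I\subset S_4$
we have $\codim W_2^I\leq\codim W_3^I$. Indeed, if $3$ divides $\#I$, the left
side is $2$ and the right side is at least $2$. If $I$ is a non-trivial
$2$-group, the left side is at most $1$ and the right side is at least $1$.

Let $G_0\supset G_1\supset\cdots$ be the ramification groups of the Galois
closure above a point $x$. By the conductor-discriminant formula, the order of
the discriminant of $\pi$ at $x$ is
$\sum_{i\geq0}[G_0:G_i]^{-1}\codim W_3^{G_i}$, and that of $\varphi$ is given by
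the same sum for $W_2$. So the second order is at most the first. At $0$ and at
$\infty$ these orders are $2$ for $\pi$ and $0$ for $\varphi$. The
Riemann--Hurwitz formula gives $2h+4\leq(2g+6)-4$.
\end{proof}

\subsection{Moving the two branch points}\label{sub:family}

Let $J$ be the Jacobian of $X$, and set
\[ B=\{(z,\lambda)\in X\times J\ :\ 2\lambda=[z-z_1]\}. \]
The projection $z:B\longrightarrow X$ is \'etale of degree $4^h$. The curve $B$
is connected, since the Abel--Jacobi map is surjective on fundamental groups
\cite[\S 9]{Mil}. By Lemma \ref{lem:genus}, its genus is at most
$1+4^{g-1}(g-2)$. Put $b_1=(z_1,0)$, and choose a point $b_2\in B$ above $z_2$.

Let $\Gamma\subset X\times B$ be the graph of $z$. Using a Poincar\'e bundle,
choose a divisor $D$ on $X\times B$, with no component of the form
$X\times\{b\}$, whose restriction $D_b$ has class $-\lambda$ for every
$b=(z,\lambda)$. The divisor $\Gamma-z_1\times B+2D$ is principal on each fibre
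$X\times\{b\}$. It is therefore linearly equivalent to the pull-back of a
divisor on $B$, which we may choose disjoint from $\{b_1,b_2\}$. We get an open
subset $B^\circ\subset B$ containing $b_1$ and $b_2$, and a rational function
$e$ on $X\times B$, such that
\[ \dv e=\Gamma-z_1\times B+2D\qquad\text{on }X\times B^\circ. \]
For $b\in B^\circ$, the restriction $e_b$ is a non-zero rational function on
$X$. The function $e_{b_1}$ is a square, because its divisor is $2D_{b_1}$ and
$D_{b_1}$ is principal.

Let $\Omega\subset B^\circ\times B^\circ$ be the open set of pairs $(b,b')$ such
that $\varphi(z(b))$ and $\varphi(z(b'))$ are distinct and do not belong to
$\Sigma$. It is irreducible and contains $(b_1,b_2)$. The two maps
$\varphi(z(b))$ and $\varphi(z(b'))$ define disjoint sections $\Delta$ and
$\Delta'$ of $\PP^1\times\Omega\longrightarrow\Omega$, which do not meet
$\Sigma\times\Omega$. On $X\times\Omega$ we consider the function
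\begin{equation}\label{eq:f}
f(\xi,b,b')=e_{b_2}(\xi)\,e(\xi,b)\,e(\xi,b'),
\end{equation}
and the resolvent pair $(\Theta,R)=f*(\theta,\rho)$. Let
$\mathcal C\longrightarrow\PP^1\times\Omega$ be the normalization of
$\PP^1\times\Omega$ in $Q(\Theta,R)$.

\begin{lemma}\label{lem:family}\mbox{}
\begin{enumerate}
\item\label{it:local} \'Etale locally on $\PP^1\times\Omega$, the cover
$\mathcal C$ has the following form. Near $\Sigma\times\Omega$, it is isomorphic
to $C_0\times\Omega$. Near $\Delta$ or $\Delta'$, it consists of two copies of
the cover $s^2=\delta$, where $\delta$ is a local equation of the section.
Elsewhere it is \'etale.
\item\label{it:fibres} The morphism $\mathcal C\longrightarrow\Omega$ is a
smooth family of curves of genus $g$. Its fibre at any point $\omega$, closed or
not, is the cover of $\PP^1_{k(\omega)}$ defined by the restriction of
$(\Theta,R)$.
\item\label{it:special} The fibre at $(b_1,b_2)$ is isomorphic to $C_0$.
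\end{enumerate}
\end{lemma}

\begin{proof}
Denote by $\Gamma$ and $\Gamma'$ the graphs of $z(b)$ and $z(b')$ in
$X\times\Omega$, and write $z_i$ for $z_i\times\Omega$. Modulo $2$, we have
\[ \dv f\equiv z_1+z_2+\Gamma+\Gamma'. \]
So the divisor of $f$ is even near $\varphi^{-1}(\Sigma)\times\Omega$. Outside
this closed subset, \eqref{eq:theta} gives
\begin{equation}\label{eq:Theta}
\dv\Theta\equiv\Gamma^\sharp+\Gamma'^\sharp \pmod 2.
\end{equation}

Let $A$ be the strict henselization of $\PP^1\times\Omega$ at a closed point.
The inverse image of $\spec A$ in $X\times\Omega$ is a disjoint union of spectra
of strictly henselian regular local rings. Such a ring is factorial and its
units are squares, so that a rational function with even divisor is a square. If
the point lies on $\Sigma\times\Omega$, then $f$ is a square on this inverse
image, and we apply Lemma \ref{lem:euler} (\ref{it:square}). Otherwise the inverse
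image consists of three copies of $\spec A$. By \eqref{eq:Theta}, up to squares
and permutation, $\Theta$ is $(1,\delta,\delta)$ at a point of
$\Delta\cup\Delta'$, and $(1,1,1)$ elsewhere. We then apply Lemma
\ref{lem:euler} (\ref{it:split}). Normalization commutes with \'etale base change,
so (1) follows.

By (1), the scheme $\mathcal C$ is finite and flat over $\PP^1\times\Omega$, and
smooth over $\Omega$. The divisor of $f$ contains no fibre of
$X\times\Omega\longrightarrow\Omega$. Hence $(\Theta,R)$ is a resolvent pair
over a neighbourhood of the generic point of $\PP^1_{k(\omega)}$, and over this
neighbourhood $\mathcal C$ equals the \'etale scheme $Q(\Theta,R)$. This
describes the fibres. At $(b_1,b_2)$ the function $f$ restricts to the square
$e_{b_1}e_{b_2}^2$, which gives (3) by Lemma \ref{lem:euler} (\ref{it:square}).
As $\Omega$ is connected and the family is smooth and proper, all its geometric
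fibres are connected of genus $g$.
\end{proof}

\subsection{Restriction to graphs of Frobenius}\label{sub:frobenius}

Put $K=k(B)$. Choose models of $X$, $B$ and $e$ over a finite field
$\FF_{q_0}$. For a power $q$ of $q_0$, let $\Fr_q:B\longrightarrow B$ be the
corresponding Frobenius morphism over $k$. The graphs of the $\Fr_q$ are
pairwise distinct irreducible curves in $B\times B$, so all but finitely many of
them meet $\Omega$. We only consider these values of $q$, and we denote by
\[ \pi_q:C_q\longrightarrow\PP^1_K \]
the fibre of $\mathcal C$ at the generic point of the graph
$\{(b,\Fr_q b)\}$. By Lemma \ref{lem:family}, $C_q$ is a curve of genus $g$ over
$K$. We need two of its properties.

\begin{lemma}\label{lem:points}
For each $N$, there are infinitely many $q$ with $\#C_q(K)\geq 4N$.
\end{lemma}

\begin{proof}
Choose $N$ distinct points $x\in\PP^1(k)\smallsetminus\Sigma$ such that, for
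each $\xi\in X(k)$ above one of them, the functions $\theta$ and $e_{b_2}$ are
units at $\xi$, and $\xi\times B$ is not a component of $\dv e$. These
conditions exclude only finitely many $x$. Let $q$ be such that these $3N$
points $\xi$ are rational over $\FF_q$; there are infinitely many such $q$.

For each of the $\xi$, the function $e(\xi,\cdot)\in K^\times$ is defined over
$\FF_q$. Its pull-back by $\Fr_q$ is therefore its $q$-th power. By
\eqref{eq:f}, the restriction of $f$ to $X_K$ is a unit at $\xi$, with value
\[ f(\xi)=e_{b_2}(\xi)\,e(\xi,\cdot)^{q+1}. \]
This is a square in $K^\times$, because $e_{b_2}(\xi)\in k^\times$ and $q$ is
odd. If $\xi_1,\xi_2,\xi_3$ are the points above $x$, then each
\[ \Theta(\xi_i)=\theta(\xi_i)\prod_{j\neq i}f(\xi_j) \]
is also a square in $K^\times$. So $(\Theta,R)$ is a resolvent pair over the
local ring of $\PP^1_K$ at $x$, and by Lemma \ref{lem:euler} (\ref{it:split}) the
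fibre $\pi_q^{-1}(x)$ consists of four $K$-points.
\end{proof}

\begin{lemma}\label{lem:ks}
We have $\kappa(C_q)\neq0$.
\end{lemma}

\begin{proof}
Let $\partial$ be a non-zero $k$-derivation of $K$. Base change along
$a\longmapsto a+\varepsilon\,\partial a$ gives a first order deformation of
$\pi_q$ with fixed target. We extend scalars to $\overline K$ and write $C$ for
the resulting curve. First order deformations of the separable cover $\pi_q$ are
classified by the sections of the torsion sheaf $\mathcal N$ defined by
\[ 0\longrightarrow T_C\longrightarrow\pi_q^*T_{\PP^1}\longrightarrow\mathcal N
\longrightarrow0, \]
and the class of the deformation of $C$ is obtained from the connecting
homomorphism \cite[\S 3.4]{Ser}. Let $\nu$ be the section given by $\partial$.
Its component at a point of $C$ is zero exactly when the deformation of the
cover is trivial on the formal neighbourhood of that point.

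We use Lemma \ref{lem:family} (\ref{it:local}). Above $\Sigma$ the cover is
locally constant, so $\nu$ vanishes there. The two other branch points are
$\beta=\varphi\circ z$ and $\beta'=\varphi\circ z\circ\Fr_q$, viewed as elements
of $K$. Near them the cover is given by $s^2=x-\beta$ and $s^2=x-\beta'$. We
have $\partial\beta'=0$, since $\beta'$ is a $p$-th power, and
$\partial\beta\neq0$, since $\varphi\circ z$ is separable. Hence $\nu$ is
non-zero, and it is supported at the two simple ramification points $r_1,r_2$
above $\beta$.

If $\kappa(C_q)$ were zero, then $\nu$ would lift to a non-zero section of
$\pi_q^*T_{\PP^1}$, and this section would lie in $T_C(r_1+r_2)$. That line
bundle has degree $4-2g<0$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:unbounded}]
Let $m:\Omega\longrightarrow M_g$ be the morphism defined by $\mathcal C$, and
fix $N$. By Lemmas \ref{lem:points} and \ref{lem:ks}, the closed subset
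$m^{-1}(E_g(K,N))$ contains the generic points of infinitely many graphs of
Frobenius. Since $\Omega$ is an irreducible surface, this closed subset is all
of $\Omega$. By Lemma \ref{lem:family} (\ref{it:special}), we get
$[C_0]=m(b_1,b_2)\in E_g(K,N)$. The field $K=k(B)$ is independent of $N$, and its
genus was bounded in \S\ref{sub:family}.
\end{proof}

\subsection{General curves of genus three and four}\label{sub:general}

We begin with a dimension estimate that is valid in the presence of wild
ramification.

\begin{lemma}\label{lem:dimension}
Let $m_1,\dots,m_s$ be integers prime to $p$ with sum zero. The locus of
$s$-pointed curves $(C,a_1,\dots,a_s)$ of genus $g$ such that $\sum m_ia_i$ is
principal has dimension at most $2g-3+s$.
\end{lemma}

\begin{proof}
Let $\pi$ be a function with divisor $\sum m_ia_i$. Consider the first order
deformations of $(C,a_i,\pi)$ in which the divisor of the function keeps this
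form. Locally on $C$, the deformation of the pointed curve is trivial, and the
deformed function is $\pi(1+\varepsilon u)$ with $u$ regular. A change of
trivialization by a vector field $v$ vanishing at the $a_i$ changes $u$ by
$v(\pi)/\pi$. So these deformations are classified by the first hypercohomology
group of the complex
\[ T_C\Bigl(-\sum a_i\Bigr)\longrightarrow\mathcal O_C,
\qquad v\longmapsto v(\pi)/\pi, \]
placed in degrees $0$ and $1$. The map is injective, since $d\pi\neq 0$, and its
cokernel has length $2g-2+s$. Thus the space of triples has dimension at most
$2g-2+s$. Forgetting $\pi$, which is unique up to a scalar, lowers the dimension
by one.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:general}]
Let $U_0\subset M_g$ be the open set of curves with trivial automorphism group.
It is non-empty \cite{Poo}, and carries a universal curve. Let
$P\longrightarrow U_0$ be the variety of tuples $(C,a_1,a_2,a_3,a_4)$, where the
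points $a_i\in C$ may coincide, such that the class of $a_1+a_2-a_3-a_4$ has
order exactly $2$ in the Jacobian $J_C$.

The morphism $C^4\longrightarrow J_C$ given by this difference is surjective.
Indeed, up to signs, its differential is dual to the evaluation of regular
differentials at four points, and this evaluation is injective for general
points because $g\leq 4$. Since $p$ is odd, $J_C$ has points of order $2$. Hence
every fibre of $P\longrightarrow U_0$ is non-empty, of dimension at least $4-g$.

At a point of $P$, the sets $\{a_1,a_2\}$ and $\{a_3,a_4\}$ are disjoint.
Otherwise we would have $2a\sim2a'$ for two distinct points, and $C$ would be
hyperelliptic. So there is a function $\pi$ of degree $4$ with divisor
$2a_1+2a_2-2a_3-2a_4$.

Let $P'\subset P$ be the locus where $a_1=a_2$ or $a_3=a_4$. There the divisor
of $\pi$ is supported at no more than three points, with multiplicities $\pm2$
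or $\pm4$. Lemma \ref{lem:dimension} gives $\dim P'\leq 2g$. So, over a dense
open subset $U\subset U_0$, the fibres of $P'$ have dimension at most
$2g-(3g-3)=3-g$; for $g=4$ this means that they are empty. Each curve $C$ in $U$
therefore comes from a point of $P\smallsetminus P'$, and the corresponding $\pi$
has the required fibres over $0$ and $\infty$.

Finally, a field strictly between $k(\pi)$ and $k(C)$ would give an involution
of $C$. So the monodromy group of $\pi$ is a primitive subgroup of $S_4$, that
is, $A_4$ or $S_4$.
\end{proof}

\begin{remark}
By Lemma \ref{lem:dimension}, curves with a movable morphism depend on at most
$2g+1$ moduli. This is less than $3g-3$ when $g\geq5$, which is why the method
stops at genus $4$.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Assertion (\ref{it:tet}) follows from Propositions \ref{prop:unbounded} and
\ref{prop:general}, since $1+4^{g-1}(g-2)$ equals $17$ for $g=3$ and $129$ for
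$g=4$. For assertion (\ref{it:hyp}), we need a substitute for Lemma
\ref{lem:ks}.

\begin{lemma}\label{lem:kshyp}
Let $C$ be the curve $y^2=G(x)$ over $k(t)$, where $G$ is separable of degree
$2g+2$. If three roots of $G$ have zero derivative with respect to $t$, and
another root has non-zero derivative, then $\kappa(C)\neq0$.
\end{lemma}

\begin{proof}
Suppose that the first order deformation of $C$ defined by $d/dt$ is trivial.
Since $\h^0(C,T_C)=0$, the hyperelliptic involution has only one extension to
this deformation. So a trivialization descends to the quotient line with its
branch divisor. This gives a vector field on $\PP^1$ whose value at each root
$r$ is $(dr/dt)\,\partial_x$. It is non-zero and has three zeros, which is
impossible.
\end{proof}

Put $n=g+1$. Let $W\subset\mathbb A^n\times\mathbb A^n$ be the open set of
points $(a,b)$ with pairwise distinct coordinates. The equation
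\[ y^2=\prod_{j=1}^n(x-a_j)(x-b_j) \]
defines a surjective morphism $m:W\longrightarrow H_g$. Fix $N$, and let
$q\geq N$. For pairwise distinct $c_1,\dots,c_n\in k$, consider the
$k(t)$-point of $W$ given by $a_j=t+c_j$ and $b_j=a_j^q$. By \eqref{eq:buchi},
the corresponding curve contains the $q$ rational points
\[ x\in\FF_q,\qquad y=\prod_{j=1}^n(x-a_j)^{(q+1)/2}. \]
The roots $b_j$ have derivative $0$ and the roots $a_j$ have derivative $1$. As
$n\geq3$, Lemma \ref{lem:kshyp} shows that $\kappa\neq0$.

Letting the $c_j$ vary, we see that the closure $Z$ of $m^{-1}(E_g(k(t),N))$ in
$\mathbb A^n\times\mathbb A^n$ contains the graph
$\{b_1=a_1^q,\dots,b_n=a_n^q\}$, for every $q\geq N$. Let $\Phi(a,b)$ be a
polynomial vanishing on $Z$. When $q>\deg\Phi$, the substitution $b_j=a_j^q$
sends distinct monomials of $\Phi$ to distinct monomials. Hence $\Phi=0$, and
$Z$ is the whole space. Therefore $H_g\subset E_g(k(t),N)$ for every $N$, which
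completes the proof. \qed

\appendix

\section{Finite fields of constants}\label{sec:finite}

In Section \ref{sec:proof}, the points are indexed by $\FF_q$, so the field of
constants grows with $N$. It can be kept fixed by using many powers of Frobenius
at once, at the cost of a smaller family.

\begin{proposition}\label{prop:finite}
For every $g\geq2$ there is an irreducible surface $S\subset H_g$ with the
following property. For each $N$, the curves $C$ over $\FF_p(t)$ with $[C]\in S$,
$\kappa(C)\neq0$ and $\#C(\FF_p(t))\geq N$ are Zariski dense in $S$.
\end{proposition}

We first record a consequence of O. Ore's theory of additive polynomials
\cite{Ore}.

\begin{lemma}\label{lem:ore}
For each $N$, there are a power $q$ of $p$ and additive polynomials
$\Lambda,\Lambda_1,\dots,\Lambda_N\in\FF_p(u)[w]$ such that
$\partial\Lambda/\partial w\neq0$, the $\Lambda_i$ are pairwise distinct, and
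\[ \Lambda_i^{p^i}=u^q\Lambda_i+\Lambda\qquad(1\leq i\leq N). \]
\end{lemma}

\begin{proof}
Let $L$ be the perfect closure of $\FF_p(\alpha)$, where $\alpha$ is an
indeterminate. Additive polynomials over $L$ form, under composition, the skew
polynomial ring $L\{\tau\}$, where $\tau=w^p$. This ring is a domain. Since $L$
is perfect, the powers of $\tau$ are also a basis of $L\{\tau\}$ as a right
vector space over $L$. So the right ideal $(\tau^i-\alpha)L\{\tau\}$ has
codimension $i$, and the intersection of these ideals for $1\leq i\leq N$ is
non-zero. Take a non-zero element $\Lambda$ of least degree in it, and write
\[ \Lambda=(\tau^i-\alpha)\Lambda_i. \]
If the constant term of $\Lambda$ in $\tau$ were zero, the same would hold for
every $\Lambda_i$, and we could cancel $\tau$ on the right. Hence
$\partial\Lambda/\partial w\neq0$. If $\Lambda_i=\Lambda_j$, then
$(\tau^i-\tau^j)\Lambda_i=0$, so $i=j$. Finally, all the coefficients lie in
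$\FF_p(u)$, where $u^q=\alpha$, for $q$ large enough.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:finite}]
Fix a separable polynomial $G\in\FF_p[x]$ of degree $g+1$, and consider the
curves
\[ y^2=G(x)\,G(\alpha x+\beta). \]
They have genus $g$ for $(\alpha,\beta)$ in a dense open subset of the plane.
The resulting morphism to $H_g$ has finite fibres. Indeed, on a given
hyperelliptic curve, the coordinate $x$ is determined by the three Weierstrass
points that lie above three chosen roots of $G$. There are then finitely many
affine maps that send $g+1$ of the branch points onto the roots of $G$. Let $S$
be the closure of the image; it is an irreducible surface.

With the notations of Lemma \ref{lem:ore}, put $\alpha=u^q$ and
$\beta=\Lambda(w)$. This defines a dominant rational map from the plane of the
$(u,w)$ to the plane of the $(\alpha,\beta)$. For $x_i=\Lambda_i(w)$ we have
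$\alpha x_i+\beta=x_i^{p^i}$. As $G$ has coefficients in $\FF_p$, it follows
that
\[ G(x_i)\,G(\alpha x_i+\beta)=G(x_i)^{p^i+1}, \]
which is a square.

Now specialize $u$ to an element of $\FF_p(t^p)$, and $w$ to an element of
$t+\FF_p(t^p)$. Both sets are infinite, so these pairs are Zariski dense in the
plane. Outside a proper closed subset, all the coefficients are defined, the
curve has genus $g$, the $x_i$ are distinct, and $\partial\Lambda/\partial w$
does not vanish. We obtain curves over $\FF_p(t)$ with at least $N$ rational
points, and they are dense in $S$. Moreover $d\alpha/dt=0$ and
$d\beta/dt=\partial\Lambda/\partial w\neq0$. So the roots of $G(\alpha x+\beta)$
have non-zero derivative, while those of $G(x)$ are constant. Lemma
\ref{lem:kshyp} gives $\kappa\neq0$.
\end{proof}

\end{document}
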